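\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\La}{\Lambda}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\Int}{\mathop{\rm int}\nolimits}
\newcommand{\nd}{\noindent}

\begin{document}

\title[The covering product conjecture]
{Covering minima of convex bodies and counterexamples
to the covering product conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a convex body in $\R^n$, and $\mu_1,\ldots,\mu_n$ its covering
minima with respect to a lattice of determinant one. As a dual of Minkowski's
second theorem, Gonz\'alez Merino and Schymura conjectured that the covering
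product $\mu_1\cdots\mu_n\vol K$ is at least $(n+1)/2^n$. For $n=2$, this is a
theorem of Schnell. For general $n$, the lower bound $1/n!$ is known.

(1) We disprove the conjecture for all large $n$. In fact, no bound of the form
$c^n$ holds: the covering product of the Euclidean ball can be as small as
$(Cn^{-1/4})^n$, and the same is true of every convex body up to a factor
$(\log n)^{3n}$.
(2) We raise the general lower bound to $(cn^{-\beta})^n$, where
$\beta=0.2911\ldots$.
(3) Both results come from estimates for the individual covering minima. For the
ball, these are sharp up to a constant factor when the index is at most
$n/\log n$ or at least $n-n/\sqrt{\log n}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $K$ be a convex body in $\R^n$, i.e., a compact convex set with nonempty
interior, and $\La$ a lattice of rank $n$ in $\R^n$. By a $k$-{\it flat}, we
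mean an affine subspace of dimension $k$. For $j=1,\ldots,n$, we define

\nd $\bullet$
the $j$-th {\it covering minimum} $\mu_j(K,\La)$ to be the infimum of $t>0$ such
that $tK+\La$ meets every $(n-j)$-flat of $\R^n$;

\nd $\bullet$
its {\it normalization} $\nu_j(K,\La):=\mu_j(K,\La)(\vol K/\det\La)^{1/n}$.

\nd
The {\it covering product} of $K$ with respect to $\La$ is
$$
\Pi(K,\La):=\prod_{j=1}^n\nu_j(K,\La)
=\mu_1(K,\La)\cdots\mu_n(K,\La)\frac{\vol K}{\det\La}.
$$
The covering minima were introduced by Kannan-Lov\'asz~\cite{KL}. They
interpolate between the reciprocal $\mu_1$ of the lattice width and the covering
radius $\mu_n$.

Minkowski's two theorems bound the volume of a symmetric convex body from above
in terms of its successive minima. The covering minima bound the volume from
below. The counterpart of the first theorem is the problem of Makai~\cite{Makai}
on the least value of $\nu_1$, and the counterpart of the second theorem asks
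for the least value of $\Pi$. In 1995, Schnell~\cite{Schnell} proved the sharp
inequality $\Pi(K,\La)\ge 3/4$ for $n=2$. Gonz\'alez
Merino-Schymura~\cite{GS} showed that $\Pi(K,\La)\ge 1/n!$ for every $n$, and
that $\Pi(K,\Z^n)\ge 1$ if $K$ is symmetric in all coordinate hyperplanes. They
proposed the following {\it Covering Product Conjecture} (see also~\cite{CSS}).

\begin{conj}[\cite{GS}]\label{conj:GS}\rm
We have $\Pi(K,\La)\ge (n+1)/2^n$ for all $K$ and $\La$.
\end{conj}

The expected extremal case is the simplex with vertices $e_1,\ldots,e_n$ and
$-(e_1+\cdots+e_n)$, together with $\Z^n$. To our knowledge, the conjecture has
been open for every $n\ge 3$, and $1/n!$ has remained the best general bound.

Our results are in three parts. Below, $B^n$ is the Euclidean unit ball, and $c$
and $C$ denote positive absolute constants, whose values may change from one
formula to the next.

\nd 1)
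Conjecture~\ref{conj:GS} is false for all large $n$. It stays false if
$(n+1)/2^n$ is replaced by $a^n$ for any fixed $a>0$, and no restriction on the
shape of $K$ can save it.

\begin{thm}\label{thm:main}
Assume that $n\ge 3$.

\nd{\rm (i)}
There exists a lattice $\La$ such that $\Pi(B^n,\La)\le (Cn^{-1/4})^n$.

\nd{\rm (ii)}
For every convex body $K$ in $\R^n$, there exists a lattice $\La$ such that
$\Pi(K,\La)\le \bigl(C(\log n)^3n^{-1/4}\bigr)^n$.
\end{thm}

The failure is caused by the intermediate minima. A random lattice has no dense
sublattice of any rank, as is known from the work of Thunder~\cite{Thunder} and
Shapira-Weiss~\cite{SW} on Rankin's constants. Hence, all projections of its
dual which are lattices have small determinant. The theorems of
Regev-Stephens-Davidowitz~\cite{RS} and Reis-Rothvoss~\cite{RR} turn this into
an upper bound for the covering radii of all these projections at once.

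\nd 2)
In the opposite direction, we improve the bound $1/n!$, whose $n$-th root has
order $n^{-1}$. Set
$$
\beta:=\frac{\pi^2}{24}-\frac{(\log 2)^2}{4}=0.2911\ldots .
$$

\begin{thm}\label{thm:lower}
We have $\Pi(K,\La)\ge (cn^{-\beta})^n$ for all $K$ and $\La$.
\end{thm}

Thus, the $n$-th root of the least covering product lies between $cn^{-0.292}$
and $Cn^{-0.25}$. We do not determine the exact exponent
(cf.~Section~\ref{sect:question}).

\nd 3)
The proofs treat each minimum separately. The number $\nu_j(K,\La)^n$ is the
least density of an arrangement $tK+\La$ which meets every $(n-j)$-flat, and its
minimization is the other subject of~\cite{GS}. We define a function $\phi$ on
$(0,1]$ by
\begin{equation}\label{eq:phi}
\phi(x):=\frac{1-x}{x}\log\frac{1}{1-x}\ \text{ if }x\le\frac12,
\qquad
\phi(x):=\log\frac1x\ \text{ if }x\ge\frac12 .
\end{equation}

\begin{thm}\label{thm:single}
For $n\ge 3$, $1\le j\le n$ and $x:=j/n$, we have
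$$
c\sqrt{x}\,n^{-\phi(x)/2}\le\inf_{\La}\nu_j(B^n,\La)
\le C\sqrt{x}\,n^{-(1-x)/2}.
$$
The ratio of the two bounds is at most an absolute constant if $j\le n/\log n$
or $n-j\le n/\sqrt{\log n}$.
\end{thm}

Section~\ref{sect:prelim} fixes the notation and states the theorems which we
quote. Section~\ref{sect:lattice} provides the lattices for the counterexamples.
We bound their covering minima in Section~\ref{sect:upper}, where
Theorem~\ref{thm:main} is proved. Section~\ref{sect:lower} contains the proofs
of Theorems~\ref{thm:lower} and~\ref{thm:single}. The problems left open are
collected in Section~\ref{sect:question}.

\section{Preliminary}\label{sect:prelim}

All logarithms are natural. We write $P_E$ for the orthogonal projection onto a
linear subspace $E$, and $\vol$ for the volume of a convex set in its affine
hull. Set $\omega_i:=\vol B^i$. Then, for every $m>0$, we have
\begin{equation}\label{eq:ball}
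(2/\sqrt{i})^i\le\omega_i\le e^{m/2}(2\pi/m)^{i/2}.
\end{equation}
Indeed, $B^i$ contains a cube of side $2/\sqrt{i}$, and
$1=\int_{\R^i}e^{-\pi|y|^2}dy\ge e^{-m/2}\omega_i(m/2\pi)^{i/2}$.

\subsection{Sublattices and duality}\label{sect:duality}

A {\it lattice} is a discrete subgroup $L$ of a Euclidean space. Its determinant
$\det L$, its dual $L^*$ and its Euclidean covering radius $\rho(L)$ are taken
in the linear span $\R L$. A sublattice $M$ of $L$ is {\it primitive} if
$M=L\cap\R M$. In this case, $L/M$ denotes the orthogonal projection of $L$ onto
$(\R M)^{\perp}$, which is again a lattice. If $L$ is of rank $n$, we define
$$
d_j(L):=\min\{(\det M)^{1/j}\mid M\text{ is a sublattice of $L$ of rank }j\}
\quad(1\le j\le n).
$$
Every $M$ attaining the minimum is primitive. We call $L$ {\it stable} if
$\det L=1$ and $d_j(L)\ge 1$ for all $j$.

Let $M$ be a primitive sublattice of $L$, and $E:=\R M$. The following facts are
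standard.

\smallskip

\nd{\bf 1}$^\circ$
$\det L=\det M\cdot\det(L/M)$ and $\det L^*=(\det L)^{-1}$.

\nd{\bf 2}$^\circ$
$P_EL^*=M^*$ and $L^*\cap E^{\perp}=(L/M)^*$. Hence, $(L/M)^*$ is a primitive
sublattice of $L^*$ with quotient $M^*$. Conversely, if $W$ is a subspace of
$\R L$ such that $P_WL^*$ is a lattice, then $W$ is spanned by vectors of $L$.

\nd{\bf 3}$^\circ$
If $\det L=1$, then $d_j(L)^j=d_{n-j}(L^*)^{n-j}$ for $1\le j<n$, by
1$^\circ$ and 2$^\circ$. In particular, the dual of a stable lattice is stable.

\nd{\bf 4}$^\circ$
$\rho(L)^2\le\rho(M)^2+\rho(L/M)^2$. To see this, approximate a given point
first modulo $E$, and then correct the component in $E$ by a vector of $M$.

\subsection{Covering minima and projections}\label{sect:projection}

For $A\in{\rm GL}_n(\R)$, $a\in\R^n$ and $s>0$, the definition gives
\begin{equation}\label{eq:invariance}
\nu_j(AK+a,sA\La)=\nu_j(K,\La).
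\end{equation}
We write $\mu(K,\La):=\mu_n(K,\La)$ for the covering radius. Since a covering
has density at least one, we have
\begin{equation}\label{eq:volume}
\mu(K,\La)\ge(\det\La/\vol K)^{1/n}.
\end{equation}
The next lemma is due to Kannan-Lov\'asz~\cite{KL}. We include the short proof.

\begin{lem}\label{lem:projection}
We have $\mu_j(K,\La)=\sup_E\mu(P_EK,P_E\La)$, where $E$ runs through the
$j$-dimensional subspaces spanned by vectors of $\La^*$.
\end{lem}
\begin{proof}
We may assume that $0\in\Int K$. If $tK+\La$ meets every translate of
$E^{\perp}$, then $tP_EK+P_E\La=E$. This proves ``$\ge$."

For ``$\le$," let $t$ be greater than the supremum, and $a+U$ an $(n-j)$-flat,
where $U$ is linear. By Kronecker's theorem, the closure of $U+\La$ is $W+\La$
for a subspace $W\supset U$ spanned by vectors of $\La$. Choose an
$(n-j)$-dimensional subspace $W'$ of $W$ spanned by vectors of $\La$. Then,
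$E:=(W')^{\perp}$ is spanned by vectors of $\La^*$. By the choice of $t$, the
point $a$ lies in $\Int(tK)+W'+\La$. Thus, the open set $a-\Int(tK)$ meets the
closure of $U+\La$, and hence meets $U+\La$. Therefore, $tK+\La$ meets $a+U$.
\end{proof}

\subsection{Quoted theorems}\label{sect:quoted}

Let $X_n={\rm SL}_n(\R)/{\rm SL}_n(\Z)$ be the space of lattices of rank $n$ and
determinant one in $\R^n$, with its invariant probability measure. The map
$L\mapsto L^*$ preserves this measure. The following theorem extends Siegel's
mean value formula, which is the case $j=1$.

\begin{thm}[Thunder~\cite{Thunder}; see also \cite{SW}]\label{thm:Thunder}
Let $1\le j<n$ and $T>0$. The mean over $L\in X_n$ of the number of primitive
sublattices of $L$ of rank $j$ and determinant at most $T$ is $\kappa_{n,j}T^n$,
where
$$
\kappa_{n,j}:=\frac1n\binom nj
\frac{\omega_{n-j+1}\cdots\omega_n}{\omega_1\cdots\omega_j}\cdot
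\frac{\zeta(2)\cdots\zeta(j)}{\zeta(n-j+1)\cdots\zeta(n)} .
$$
\end{thm}

In the next four theorems, $C_0,\ldots,C_3\ge 1$ are absolute constants. The
first is the solution of the slicing problem, in its equivalent form for
log-concave densities (cf.~\cite[Chapter 2]{BGVV}).

\begin{thm}[Klartag-Lehec~\cite{KlLe}]\label{thm:slicing}
If $f$ is a log-concave probability density on $\R^i$ with covariance matrix
$\sigma^2I$, where $\sigma>0$, then $\sigma(\sup f)^{1/i}\le C_0$.
\end{thm}

Regev-Stephens-Davidowitz~\cite[\S 6]{RS} bounded the covering radius of a
stable lattice of rank $i$ by a constant times $\sqrt{i}$ times the largest
isotropic constant in dimension at most $i$. Together with
Theorem~\ref{thm:slicing}, their result reads as follows.

\begin{thm}[\cite{RS}, \cite{KlLe}]\label{thm:RS}
Every stable lattice $L$ of rank $i$ satisfies $\rho(L)\le C_1\sqrt{i}$.
\end{thm}

\begin{thm}[Reis-Rothvoss~\cite{RR}]\label{thm:RR}
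For a convex body $K$ and a lattice $\La$ of rank $j$ in $\R^j$, we have
$$
\mu(K,\La)\le C_2(\log 2j)^3
\sup_W\left(\frac{\det P_W\La}{\vol P_WK}\right)^{1/\dim W},
$$
where $W$ runs through the nonzero subspaces such that $P_W\La$ is a lattice.
\end{thm}

Let $N(D,D')$ be the least number of translates of $D'$ needed to cover $D$.

\begin{thm}[Pisier~{\cite[Chapter 7]{Pisier}}]\label{thm:Pisier}
Every origin-symmetric convex body in $\R^n$ has an image $D$ under
${\rm GL}_n(\R)$ such that $N(D,tB^n)$ and $N(B^n,tD)$ are at most
$e^{C_3n/t}$ for all $t\ge 1$.
\end{thm}

The disproof of Conjecture~\ref{conj:GS}, i.e., Theorem~\ref{thm:main} (i), uses
Theorems~\ref{thm:Thunder} and~\ref{thm:RS} only.

\section{Lattices without dense sublattices}\label{sect:lattice}

Assume that $n\ge 3$, and set
\begin{equation}\label{eq:r}
r_j:=\frac1{10}\,n^{(n-j)/(2n)}\quad(1\le j\le n).
\end{equation}
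Note that $r_1>\cdots>r_n$. We consider the following condition on $L\in X_n$:

\smallskip
\nd $(*)$\quad $d_j(L)\ge r_j$ for $j=1,\ldots,n$.
\smallskip

An estimate of the following type appears in Shapira-Weiss~\cite{SW}. We derive
it from Theorem~\ref{thm:Thunder}, with explicit constants.

\begin{prop}\label{prop:lattice}
The set of $L\in X_n$ violating $(*)$ has measure at most $(e-1)2^{1-n}$. In
particular, there exists $L\in X_n$ such that both $L$ and $L^*$ satisfy $(*)$.
\end{prop}
\begin{proof}
Since $d_n(L)=1>r_n$, only the indices $1\le j<n$ matter. Let $1\le i\le j$. By
(\ref{eq:ball}) with $m=n$, we have
$\omega_{n-j+i}\le(2\pi e)^{n/2}n^{-(n-j+i)/2}$ and $\omega_i\ge n^{-i/2}$.
Since $2\pi e<25$, we get
$$
\omega_{n-j+i}/\omega_i\le 5^nn^{-(n-j)/2}.
$$
Moreover, $1<\zeta(l)<2$ for every integer $l\ge 2$. Hence, we have
$$
\kappa_{n,j}\,(r_j^j)^n
\le\frac1n\binom nj2^j\,5^{nj}n^{-j(n-j)/2}\cdot10^{-nj}n^{j(n-j)/2}
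=\frac1n\binom nj2^{(1-n)j}.
$$
If $d_j(L)<r_j$, then $L$ has a primitive sublattice of rank $j$ and determinant
less than $r_j^j$. Thus, by Theorem~\ref{thm:Thunder}, the measure in question
is at most
$$
\frac1n\sum_{j=1}^{n-1}\binom nj2^{(1-n)j}
\le\frac1n\bigl(\exp(n2^{1-n})-1\bigr)\le(e-1)2^{1-n}.
$$
Here, we use $n2^{1-n}\le 1$, and $e^y-1\le(e-1)y$ for $0\le y\le 1$. The last
assertion follows, since $(e-1)2^{1-n}<1/2$ and $L\mapsto L^*$ preserves the
measure.
\end{proof}

\section{Counterexamples to Conjecture~\ref{conj:GS}}\label{sect:upper}

In this section, we fix $n\ge 3$ and $L\in X_n$ satisfying $(*)$, and set
$\La:=L^*$. Then, $\det\La=1$ and $\La^*=L$. Since $r_1>\cdots>r_n$, the
condition $(*)$ has the following consequence.

\smallskip
\nd{\bf 5}$^\circ$
If $M$ is a sublattice of $L$ of rank $i$, and $1\le i\le j\le n$, then
$(\det M)^{1/i}\ge r_j$.
\smallskip

We also record that
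\begin{equation}\label{eq:product r}
\prod_{j=1}^nr_j^{-1}=10^nn^{-(n-1)/4}\le(20n^{-1/4})^n.
\end{equation}

\subsection{The ball}\label{sect:ball}

Theorem~\ref{thm:main} (i) follows from the next estimate.

\begin{thm}\label{thm:ball}
We have $\mu_j(B^n,\La)\le C_1\sqrt{j}/r_j$ for $j=1,\ldots,n$.
\end{thm}

The sublattices of $L$ need not be stable, even after scaling. The following
lemma reduces to the stable case by the usual filtration argument
(cf.~\cite{RS}).

\begin{lem}\label{lem:filtration}
Let $M$ be a lattice of rank $j$, and $r>0$. If $d_i(M)\ge r$ for
$i=1,\ldots,j$, then we have $\rho(M^*)\le C_1\sqrt{j}/r$.
\end{lem}
\begin{proof}
We use induction on $j$. Set $s:=\min_id_i(M)\ge r$, and choose a nonzero
primitive sublattice $M_1$ of $M$, say of rank $i$, with $\det M_1=s^i$. By the
minimality of $s$, the lattice $s^{-1}M_1$ is stable. Hence, so is its dual
$sM_1^*$ by 3$^\circ$. Theorem~\ref{thm:RS} gives
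\begin{equation}\label{eq:stable part}
\rho(M_1^*)\le C_1\sqrt{i}/s\le C_1\sqrt{i}/r.
\end{equation}
This settles the case $i=j$, which includes the case $j=1$.

Assume that $i<j$. A sublattice of $M/M_1$ of rank $l$ has the form $M'/M_1$,
where $M_1\subset M'\subset M$ and $M'$ is of rank $i+l$. By 1$^\circ$, its
determinant is $s^{-i}\det M'\ge s^l\ge r^l$. Thus, the induction hypothesis
applies to $M/M_1$, and yields $\rho((M/M_1)^*)\le C_1\sqrt{j-i}/r$. From this,
(\ref{eq:stable part}), 2$^\circ$ and 4$^\circ$, we obtain
$$
\rho(M^*)^2\le\rho((M/M_1)^*)^2+\rho(M_1^*)^2\le C_1^2j/r^2,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:ball}}]
Let $E$ be a $j$-dimensional subspace spanned by vectors of $L$, and
$M:=L\cap E$. Then, $P_EB^n$ is the unit ball of $E$, and $P_E\La=M^*$ by
2$^\circ$. Hence, we have $\mu(P_EB^n,P_E\La)=\rho(M^*)$. By 5$^\circ$ and
Lemma~\ref{lem:filtration}, this is at most $C_1\sqrt{j}/r_j$. Since $E$ is
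arbitrary, Lemma~\ref{lem:projection} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main} (i)}]
By (\ref{eq:ball}), we have $\omega_n^{1/n}\le 5/\sqrt{n}$. Hence,
Theorem~\ref{thm:ball} gives
\begin{equation}\label{eq:nu ball}
\nu_j(B^n,\La)\le 5C_1\sqrt{j/n}\;r_j^{-1}\le 5C_1r_j^{-1}.
\end{equation}
Multiplying over $j$ and using (\ref{eq:product r}), we get
$\Pi(B^n,\La)\le(100C_1n^{-1/4})^n$.
\end{proof}

In particular, Conjecture~\ref{conj:GS} fails whenever $n\ge(200C_1)^4$. By
Proposition~\ref{prop:lattice}, it then fails for the ball and all lattices in
$X_n$ outside a set of measure at most $(e-1)2^{1-n}$.

\begin{rem}\label{rem:free}
Theorem~\ref{thm:ball} can also be read as a statement about packings. Choose
$L$ so that $\La$ satisfies $(*)$ as well. Then,
$d_1(\La)\ge r_1\ge\sqrt{n}/20$, and so the balls of radius $\sqrt{n}/40$
centered at the points of $\La$ do not overlap. If
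$2n\log(400C_1)/\log n<k<n$, then
$$
\mu_{n-k}(B^n,\La)\le 10C_1\sqrt{n}\,n^{-k/(2n)}<\sqrt{n}/40.
$$
Hence, every $k$-flat meets the interior of one of these balls. The flats which
avoid a lattice ball packing were studied by Henk-Ziegler-Zong~\cite{HZZ}, and
Henk~\cite{Henk} proved that one of dimension $\lfloor n/\log_2n\rfloor$ always
exists when $n$ is large. Thus, the order of his bound cannot be improved.
\end{rem}

\subsection{Arbitrary convex bodies}\label{sect:general}

Recall that a convex body $K$ in $\R^n$ is {\it isotropic} if $\vol K=1$, and
the uniform distribution on $K$ has mean zero and covariance matrix $\sigma^2I$
for some $\sigma>0$. Every convex body has an isotropic affine image
(cf.~\cite{BGVV}). The following is a well-known consequence of
Theorem~\ref{thm:slicing}.

\begin{lem}\label{lem:isotropic}
If $K$ is isotropic, then $(\vol P_WK)^{1/i}\ge(5C_0)^{-1}$ holds for every
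subspace $W$ of dimension $i\ge 1$.
\end{lem}
\begin{proof}
The uniform distribution on $K$ has entropy zero. Since the Gaussian maximizes
the entropy for a given covariance matrix, we have
$0\le(n/2)\log(2\pi e\sigma^2)$, and so $\sigma\ge 1/5$. The image of this
distribution under $P_W$ has covariance matrix $\sigma^2I$, and has a density
$f$ supported on $P_WK$. By the Brunn-Minkowski inequality, $f$ is log-concave.
Hence, Theorem~\ref{thm:slicing} gives
$1=\int f\le(\sup f)\vol P_WK\le(5C_0)^i\vol P_WK$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main} (ii)}]
By (\ref{eq:invariance}), we may assume that $K$ is isotropic. We show that the
lattice $\La$ fixed above has the required property.

Let $E$ be a $j$-dimensional subspace spanned by vectors of $L$. Take a subspace
$W$ of $E$ of dimension $i\ge 1$ such that $P_W(P_E\La)=P_W\La$ is a lattice. By
2$^\circ$, the lattice $L\cap W$ is of rank $i$, and $P_W\La$ is its dual.
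Hence, we have $(\det P_W\La)^{1/i}\le r_j^{-1}$ by 1$^\circ$ and 5$^\circ$.
Since $P_W(P_EK)=P_WK$, it follows from Theorem~\ref{thm:RR} and
Lemma~\ref{lem:isotropic} that
$$
\mu(P_EK,P_E\La)\le 5C_0C_2(\log 2n)^3r_j^{-1}.
$$
By Lemma~\ref{lem:projection}, the same bound holds for $\mu_j(K,\La)$, which
equals $\nu_j(K,\La)$. Therefore, (\ref{eq:product r}) gives
$\Pi(K,\La)\le\bigl(100C_0C_2(\log 2n)^3n^{-1/4}\bigr)^n$.
\end{proof}

\section{Lower bounds}\label{sect:lower}

By (\ref{eq:volume}) and Lemma~\ref{lem:projection}, a lower bound for $\mu_j$
follows from a dense sublattice of $\La^*$ and an upper bound for the volumes of
the projections of $K$. We obtain the former in \S\ref{sect:dense}, and the
latter in \S\ref{sect:lower proof}.

\subsection{Dense sublattices}\label{sect:dense}

We need three properties of the function $\phi$ in (\ref{eq:phi}). Its two
definitions agree at $x=1/2$. Expanding the logarithms, we have
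$$
\phi(x)=1-\sum_{m\ge 1}\frac{x^m}{m(m+1)}\ \text{ if }x\le\frac12,
\qquad
\phi(x)=\sum_{m\ge 1}\frac{(1-x)^m}{m}\ \text{ if }x\ge\frac12.
$$
These expansions show the following.

\smallskip
\nd{\bf 6}$^\circ$
$\phi$ is decreasing.

\nd{\bf 7}$^\circ$
$\phi(x)-(1-x)$ is at most $x/2$ if $x\le 1/2$, and at most $(1-x)^2$ if
$x\ge 1/2$. Hence, it is at most $\min\{x/2,(1-x)^2\}$ for all $x$.
\smallskip

Since $\int_0^{1/2}\log\frac{1}{1-x}\,dx=\int_{1/2}^1\log\frac1x\,dx$, Euler's
value of the dilogarithm at $1/2$ gives

\smallskip
\nd{\bf 8}$^\circ$
$\displaystyle\int_0^1\phi(x)\,dx=\int_0^{1/2}\frac1x\log\frac1{1-x}\,dx
=\frac{\pi^2}{12}-\frac{(\log 2)^2}{2}=2\beta$.
\smallskip

The next lemma is an upper bound for Rankin's constants~\cite{Rankin}. The
method is that of Korkine-Zolotarev reduction; see \cite{GHKN} for the case
$n=2j$.

\begin{lem}\label{lem:dense}
For $L\in X_n$ and $1\le j\le n$, we have $d_j(L)\le 2n^{\phi(j/n)/2}$.
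\end{lem}
\begin{proof}
The case $j=n$ is clear, so assume that $j<n$. We construct primitive
sublattices $0=M_0\subset M_1\subset\cdots\subset M_j$ of $L$, where $M_i$ is of
rank $i$. Put $a_0:=0$ and $a_i:=\log\det M_i$. Given $M_i$ with $i<j$, choose a
shortest nonzero vector $v$ of $L/M_i$, and let $M_{i+1}$ be the preimage of
$\Z v$ in $L$. The lattice $L/M_i$ has rank $n-i$ and determinant $e^{-a_i}$.
Hence, we have $|v|\le\sqrt{n}\,e^{-a_i/(n-i)}$ by Minkowski's first theorem.
Since $a_{i+1}=a_i+\log|v|$, this gives
$$
\frac{a_{i+1}}{n-i-1}\le\frac{a_i}{n-i}+\frac{\log n}{2(n-i-1)}.
$$
We sum over $i=0,\ldots,j-1$, and use
$$
\sum_{l=n-j}^{n-1}\frac1l=\frac{1}{n-j}-\frac1n+\sum_{l=n-j+1}^n\frac1l
\le\frac{j}{n(n-j)}+\log\frac{n}{n-j}.
$$
The result is
\begin{equation}\label{eq:primal}
j\log d_j(L)\le a_j
\le\frac{\log n}{2}\left(\frac jn+(n-j)\log\frac{n}{n-j}\right).
\end{equation}
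Applying (\ref{eq:primal}) to $L^*$ and $n-j$, we also get
\begin{equation}\label{eq:dual}
j\log d_j(L)=(n-j)\log d_{n-j}(L^*)
\le\frac{\log n}{2}\left(\frac{n-j}{n}+j\log\frac nj\right)
\end{equation}
by 3$^\circ$. Use (\ref{eq:primal}) if $j\le n/2$, and (\ref{eq:dual})
otherwise. In both cases, we obtain
$d_j(L)\le n^{1/(2n)}n^{\phi(j/n)/2}$. Since $n^{1/(2n)}\le 2$, the lemma
follows.
\end{proof}

Now, let $\La\in X_n$. Choose a primitive sublattice $M$ of $\La^*$ of rank $j$
with $(\det M)^{1/j}=d_j(\La^*)$, and set $E:=\R M$. Then,
$(\det P_E\La)^{1/j}=d_j(\La^*)^{-1}$ by 1$^\circ$ and 2$^\circ$. Hence, by
Lemma~\ref{lem:projection}, (\ref{eq:volume}) and Lemma~\ref{lem:dense}, every
convex body $K$ satisfies
\begin{equation}\label{eq:basic lower}
\nu_j(K,\La)\ge\frac{(\vol K)^{1/n}}{2(\vol P_EK)^{1/j}}\;n^{-\phi(j/n)/2}.
\end{equation}

\subsection{Proof of Theorems~\ref{thm:lower} and \ref{thm:single}}
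\label{sect:lower proof}

By (\ref{eq:ball}), we have $\omega_n^{1/n}\ge 2/\sqrt{n}$ and
$\omega_j^{1/j}\le 5/\sqrt{j}$. Thus,
\begin{equation}\label{eq:ratio}
\omega_n^{1/n}/\omega_j^{1/j}\ge\tfrac25\sqrt{j/n}.
\end{equation}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:single}}]
The upper bound is the first inequality of (\ref{eq:nu ball}). For the lower
bound, we may assume that $\La\in X_n$ by (\ref{eq:invariance}). Then, it
follows from (\ref{eq:basic lower}) and (\ref{eq:ratio}). The ratio of the two
bounds is a constant times $n^{(\phi(x)-(1-x))/2}$. If $x\le 1/\log n$ or
$1-x\le 1/\sqrt{\log n}$, then $\phi(x)-(1-x)\le 1/\log n$ by 7$^\circ$, and so
this power of $n$ is at most $\sqrt{e}$.
\end{proof}

For a general convex body, Theorem~\ref{thm:Pisier} gives a substitute for
(\ref{eq:ratio}). It loses a factor $j/n$, which is harmless in the product over
$j$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:lower}}]
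By (\ref{eq:invariance}), we may assume that the difference body $D:=K-K$ is as
in Theorem~\ref{thm:Pisier}, and that $\La\in X_n$. Since
$N(B^n,D)\le e^{C_3n}$, we have $\omega_n\le e^{C_3n}\vol D$. The
Rogers-Shephard inequality~\cite{RoSh} says that
$\vol D\le\binom{2n}{n}\vol K\le 4^n\vol K$. Hence, we get
\begin{equation}\label{eq:vol K}
(\vol K)^{1/n}\ge\tfrac14e^{-C_3}\omega_n^{1/n}.
\end{equation}
Next, take $t=n/j$ in Theorem~\ref{thm:Pisier}. Then, $D$ is covered by at most
$e^{C_3j}$ balls of radius $n/j$. Since $D$ contains a translate of $K$, every
$j$-dimensional subspace $E$ satisfies
\begin{equation}\label{eq:vol PK}
(\vol P_EK)^{1/j}\le(\vol P_ED)^{1/j}\le e^{C_3}(n/j)\,\omega_j^{1/j}.
\end{equation}
Substituting (\ref{eq:vol K}) and (\ref{eq:vol PK}) into (\ref{eq:basic lower}),
and using (\ref{eq:ratio}), we obtain
$$
\nu_j(K,\La)\ge\tfrac1{20}e^{-2C_3}(j/n)^{3/2}\,n^{-\phi(j/n)/2}
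\quad(1\le j\le n).
$$
We have $\prod_{j=1}^n(j/n)=n!/n^n\ge e^{-n}$. Moreover, 6$^\circ$ and
8$^\circ$ give $\sum_{j=1}^n\phi(j/n)\le n\int_0^1\phi(x)\,dx=2\beta n$.
Therefore, we conclude that
$\Pi(K,\La)\ge\bigl(\frac1{20}e^{-2C_3-3/2}n^{-\beta}\bigr)^n$.
\end{proof}

\section{Question and Conjecture}\label{sect:question}

\nd (1)
The gap between the exponents $1/4$ and $\beta$ comes only from the gap between
Proposition~\ref{prop:lattice} and Lemma~\ref{lem:dense}, i.e., from the unknown
growth of Rankin's constants.

\begin{q}\label{q:Rankin}\rm
Does $d_j(L)\le n^{(n-j)/(2n)+o(1)}$ hold as $n\to\infty$, uniformly in $j$ and
$L\in X_n$?
\end{q}

If the answer is affirmative, then this bound can replace Lemma~\ref{lem:dense}
in the proof of Theorem~\ref{thm:lower}. Together with Theorem~\ref{thm:main},
it would give the following.

\begin{conj}\label{conj:quarter}\rm
We have $\inf_{K,\La}\Pi(K,\La)^{1/n}=n^{-1/4+o(1)}$ as $n\to\infty$.
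\end{conj}

\nd (2)
Our lattices are obtained by averaging, and the dimensions in which they violate
Conjecture~\ref{conj:GS} are very large.

\begin{q}\rm
What is the least $n$ for which Conjecture~\ref{conj:GS} fails? Does it hold for
$n=3$?
\end{q}

\nd (3)
For the ball, the factor $(\log n)^3$ in Theorem~\ref{thm:main} (ii) is not
needed. For other bodies, it enters through Theorem~\ref{thm:RR}, and any
improvement of that theorem carries over directly.

\begin{q}\rm
Does every convex body $K$ in $\R^n$ admit a lattice $\La$ with
$\Pi(K,\La)\le(Cn^{-1/4})^n$?
\end{q}

\end{document}
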